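# Direct limits of modules of prescribed depth, and Holm's question on big Cohen–Macaulay modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm proved that over a Cohen–Macaulay local ring with a dualizing module, every balanced big Cohen–Macaulay module is a direct limit of small ones. Over an arbitrary commutative noetherian ring R, we determine exactly which depth conditions satisfied by R admit such a structure theorem. This answers two questions of Dey, Hrbek and Le Gros. We also determine which local rings satisfy Holm's theorem itself in dimension at most two, and which local ℚ-algebras do in dimension three. In every positive characteristic and every dimension at least three, we construct normal domains that satisfy it without being Cohen–Macaulay.

## 1. Introduction

Throughout, R is a commutative noetherian ring, possibly of infinite Krull dimension. A *finite* module is a finitely generated one. CM stands for Cohen–Macaulay, and MCM for finite maximal Cohen–Macaulay, zero allowed. For a module or bounded complex X, put

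$$\operatorname{depth}_{\mathfrak p}X=\inf\{i: H^i_{\mathfrak pR_{\mathfrak p}}(X_{\mathfrak p})\neq0\},\qquad \inf\emptyset=\infty .$$

For a function $\varphi:\operatorname{Spec}R\to\mathbb N=\{0,1,\dots\}$, put

$$\mathcal C_\varphi=\{N\in\operatorname{Mod}R:\ \operatorname{depth}_{\mathfrak p}N\ge\varphi(\mathfrak p)\text{ for all }\mathfrak p\}.$$

This class is closed under extensions, summands and direct limits. The classes with $\varphi(\mathfrak p)\le\operatorname{depth}R_{\mathfrak p}$ are those in the classification of Tor-pairs by Herbera, Hrbek and Le Gros [HHL]. An important example is the class $\mathcal{RF}_n$ of modules of large restricted flat dimension at most n. By [CFF, Theorem 2.4],

$$\mathcal{RF}_n=\mathcal C_{\varphi_n},\qquad \varphi_n(\mathfrak p)=\max\{0,\operatorname{depth}R_{\mathfrak p}-n\}.$$

A module N over a local ring is *weak balanced big CM* if every system of parameters is a weak N-regular sequence. Over a CM local ring these modules form the class $\mathcal{RF}_0$. Consider the following property of a local ring.

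> **(H)** Every weak balanced big CM module is a direct limit of MCM modules.

### Previously known results

Holm [H, Theorems A and B] proved (H) for CM local rings with a dualizing module. He asked what happens over a general noetherian local ring.

The strongest later results I know are those of Dey, Hrbek and Le Gros [DHL, Theorem B]. They show that every module in $\mathcal{RF}_n$ is a direct limit of finite modules in $\mathcal{RF}_n$ in three cases:

- n = 0 and dim R < ∞ (this gives (H) for all CM local rings);
- R is CM and has a pointwise dualizing module;
- R is almost CM and dim R < ∞.

They ask whether the case n = 0 holds in infinite dimension, and whether the statement holds for all n over every R.

On the negative side, recent preprints [C, O] give local domains with no nonzero MCM module. For these, (H) fails trivially. We do not use them.

### New results

For primes $\mathfrak p\subseteq\mathfrak q$, let A be the completion of $R_{\mathfrak q}$ and put

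$$\delta(\mathfrak p,\mathfrak q)=\min\{\operatorname{depth}(A_P/\mathfrak pA_P)+\dim A/P:\ P\in\operatorname{Spec}A\text{ lies over }\mathfrak p\}.$$

Call φ **admissible** if both of the following hold.

- **(A1)** $\varphi(\mathfrak q)\le\varphi(\mathfrak p)+\delta(\mathfrak p,\mathfrak q)$ whenever $\mathfrak p\subseteq\mathfrak q$.
- **(A2)** For each $\mathfrak p$ there is $s\notin\mathfrak p$ such that $\varphi(\mathfrak q)\le\varphi(\mathfrak p)+\operatorname{depth}_{\mathfrak q}(R/\mathfrak p)$ for all $\mathfrak q\supseteq\mathfrak p$ with $s\notin\mathfrak q$.

If R is excellent or a quotient of a CM ring, then it is universally catenary, its formal fibres are CM, and each $R/\mathfrak p$ is CM on a nonempty open set. Admissibility then simply says $\varphi(\mathfrak q)\le\varphi(\mathfrak p)+\operatorname{ht}(\mathfrak q/\mathfrak p)$.

**Theorem A.** *Let R be any commutative noetherian ring, and suppose $0\le\varphi(\mathfrak p)\le\operatorname{depth}R_{\mathfrak p}$ for all $\mathfrak p$. The following are equivalent.*

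*(a) Every module in $\mathcal C_\varphi$ is a direct limit of finite modules in $\mathcal C_\varphi$.*

*(b) For every $\mathfrak p$ there is a finite $M\in\mathcal C_\varphi$ with $\operatorname{depth}_{\mathfrak p}M=\varphi(\mathfrak p)$.*

*(c) φ is admissible.*

Condition (b) also occurs in Takahashi's classification of dominant resolving subcategories [T]. The main new content is the sufficiency of the numerical condition (c). It answers both questions of [DHL] affirmatively.

**Corollary B.** *For every R and every n ≥ 0, every module in $\mathcal{RF}_n$ is a direct limit of finite modules in $\mathcal{RF}_n$. In particular, over any CM ring, the direct limits of MCM modules form exactly the class $\mathcal C_{\operatorname{ht}}$, and every finite module has an MCM-preenvelope.*

Over a non-CM local ring, big CM modules satisfy a depth condition that R does not, so Holm's question needs further arguments. Let R be local of dimension d, and put

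$$c(\mathfrak p)=d-\dim R/\mathfrak p,\qquad c_r=\min\{c,r\}.$$

Call a map of finite modules a *near-isomorphism* if its kernel has dimension at most d−1 and its cokernel has dimension at most d−2, where dim 0 = −∞. For r ≥ 2, an *$S_r$-model* of R is a module-finite commutative R-algebra $S\in\mathcal C_{c_r}$ such that R → S is a near-isomorphism. It is a *CM model* if S is MCM over R.

An $S_2$-model is unique if it exists (see §4). For complete R it is the usual $S_2$-ification of the unmixed quotient. An excellent normal domain is its own $S_2$-model.

**Theorem C.** *Let R be any noetherian local ring, of dimension d.*

1. *If R has a CM model, then (H) holds.*
2. *If (H) holds, then R has an $S_2$-model. If moreover ℚ ⊆ R, this is an $S_3$-model.*

*Hence, if d ≤ 2, or if d = 3 and ℚ ⊆ R, then (H) holds if and only if R has a CM model.*

So (H) can fail even when small CM modules exist (Example 4.4). The assumption on the characteristic cannot be dropped:

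**Theorem D.** *Let k be algebraically closed of characteristic p > 0, and let d ≥ 3. There is a normal local domain, essentially of finite type over k, with an isolated singularity, of dimension d and depth 2, that satisfies (H).*

I do not know whether (H) forces a CM model for ℚ-algebras of dimension at least four. There we prove only the two implications in Theorem C.

## 2. Preliminaries

Complexes are indexed cohomologically. By the *depth lemma* we mean the inequalities given by the long exact sequence of local cohomology. We use three standard results.

**(F1)** [FI] One has $\operatorname{depth}_{\mathfrak p}X=\inf\{i:\operatorname{Ext}^i_{R_{\mathfrak p}}(\kappa(\mathfrak p),X_{\mathfrak p})\ne0\}$. For any module N and ideal $I=(x_1,\dots,x_r)$,

$$\inf_{\mathfrak p\supseteq I}\operatorname{depth}_{\mathfrak p}N=\inf\{i:\operatorname{Ext}^i_R(R/I,N)\neq0\}=\inf\{i:H^i(x_1,\dots,x_r;N)\ne0\},$$

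where the last term is Koszul cohomology. In particular, if L is finite and $\operatorname{depth}_{\mathfrak p}N\ge j$ on Supp L, then $\operatorname{Ext}^i_R(L,N)=0$ for i < j.

**(F2)** [I] If $(A,\mathfrak a)\to A'$ is a flat local map of noetherian local rings and $X\in D^b(\operatorname{mod}A)$, then $\operatorname{depth}(X\otimes_AA')=\operatorname{depth}X+\operatorname{depth}(A'/\mathfrak aA')$.

**(F3)** [L, Proposition 2.1] Let $\mathcal S$ be a class of finitely presented modules over any ring, closed under finite direct sums. A module N is a direct limit of modules in $\mathcal S$ if and only if every map from a finitely presented module to N factors through a module in $\mathcal S$.

Part (2) of the next lemma is a form of Grothendieck's finiteness theorem.

**Lemma 2.1.** *Let $X\in D^b(\operatorname{mod}R)$.*

1. *If $\mathfrak p\subseteq\mathfrak q$, then $\operatorname{depth}_{\mathfrak q}X\le\operatorname{depth}_{\mathfrak p}X+\delta(\mathfrak p,\mathfrak q)$.*
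2. *If $i<\operatorname{depth}_{\mathfrak p}X+\delta(\mathfrak p,\mathfrak q)$ for all $\mathfrak p\subsetneq\mathfrak q$, then $H^i_{\mathfrak qR_{\mathfrak q}}(X_{\mathfrak q})$ has finite length over $R_{\mathfrak q}$.*
3. *For each $\mathfrak p$ there is $s\notin\mathfrak p$ such that $\operatorname{depth}_{\mathfrak q}X=\operatorname{depth}_{\mathfrak p}X+\operatorname{depth}_{\mathfrak q}(R/\mathfrak p)$ for all $\mathfrak q\supseteq\mathfrak p$ with $s\notin\mathfrak q$.*

*Proof.* Let A be the completion of $R_{\mathfrak q}$, with normalized dualizing complex D. By local duality, the finite A-module

$$K^i=H^{-i}\mathbf R\!\operatorname{Hom}_A(X\otimes_RA,D)$$

is Matlis dual to $H^i_{\mathfrak qR_{\mathfrak q}}(X_{\mathfrak q})$.

Let $P\in\operatorname{Spec}A$ lie over $\mathfrak p$. Then $D_P[-\dim A/P]$ is a normalized dualizing complex of $A_P$. Local duality over $A_P$ and (F2) give

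$$\inf\{i:(K^i)_P\ne0\}=\operatorname{depth}_{\mathfrak p}X+\operatorname{depth}(A_P/\mathfrak pA_P)+\dim A/P.$$

This proves (1). Under the hypothesis of (2), it shows that $K^i$ is supported only at primes over $\mathfrak q$. The only such prime is the maximal ideal of A, so (2) follows.

For (3), let K be the Koszul cochain complex on generators of $\mathfrak p$ with coefficients in X. For $\mathfrak q\supseteq\mathfrak p$, the complex $\mathbf R\!\operatorname{Hom}(\kappa(\mathfrak q),K_{\mathfrak q})$ is a finite sum of complexes $\mathbf R\!\operatorname{Hom}(\kappa(\mathfrak q),X_{\mathfrak q})[-j]$ with j ≥ 0, and j = 0 occurs. Thus $\operatorname{depth}_{\mathfrak q}K=\operatorname{depth}_{\mathfrak q}X$.

The total cohomology of K is a finite $R/\mathfrak p$-module. Choose $s\notin\mathfrak p$ such that every $H^j(K)_s$ is free over $(R/\mathfrak p)_s$. If all of them vanish, both sides of (3) are infinite. Otherwise let a be the least degree with $H^a(K)_s\ne0$. The depth lemma, applied to the truncation triangles, gives

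$$\operatorname{depth}_{\mathfrak q}K=a+\operatorname{depth}_{\mathfrak q}(R/\mathfrak p)\qquad(\mathfrak q\supseteq\mathfrak p,\ s\notin\mathfrak q).$$

Taking $\mathfrak q=\mathfrak p$ shows that $a=\operatorname{depth}_{\mathfrak p}X$. ∎

The next observation goes back to Crawley-Boevey; compare [H, Theorem C].

**Lemma 2.2.** *Let $\mathcal C$ be a class of R-modules that is closed under products and in which every module is a direct limit of finite modules in $\mathcal C$. Then every finite module X has a map to a finite $M\in\mathcal C$ through which all maps from X to modules in $\mathcal C$ factor.*

*Proof.* Choose a set of representatives $X\to M_\lambda$ of all maps to finite modules in $\mathcal C$. The map $X\to\prod M_\lambda$ factors through a finite $M\in\mathcal C$. Any map from X to a module in $\mathcal C$ factors through some $X\to M_\lambda$, hence through X → M. ∎

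## 3. Proof of Theorem A

We prove the main implication for possibly noncommutative algebras, because §5 needs this generality. Depth is always measured over R.

**Theorem 3.1.** *Let $\varphi:\operatorname{Spec}R\to\mathbb N$ be admissible, and let Λ be a module-finite R-algebra with $\Lambda\in\mathcal C_\varphi$. Then every Λ-module $N\in\mathcal C_\varphi$ is a direct limit of finite Λ-modules in $\mathcal C_\varphi$.*

We first factor a map through a complex of the right depth, and then replace the complex by a module. The first step is modelled on the construction of perverse coherent t-structures [AB, AJS]. Here, however, φ need not be monotone and R need not have a dualizing complex.

*Proof.* By (F3), it suffices to factor a given map f: X → N, with X a finite Λ-module, through a finite Λ-module in $\mathcal C_\varphi$. Recall that

$$\operatorname{Hom}_{D(\Lambda)}(T,V)_{\mathfrak q}=\operatorname{Hom}_{D(\Lambda_{\mathfrak q})}(T_{\mathfrak q},V_{\mathfrak q})\tag{3.1}$$

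for $T\in D^b(\operatorname{mod}\Lambda)$ and bounded V.

**Step 1: f factors in D(Λ) through some $Y\in D^b(\operatorname{mod}\Lambda)$ with $\operatorname{depth}_{\mathfrak p}Y\ge\varphi(\mathfrak p)$ for all $\mathfrak p$.**

For a factorization $X\to Y\xrightarrow{h}N$ with $Y\in D^b(\operatorname{mod}\Lambda)$, let Z(Y) be the closure of

$$\{\mathfrak p:\operatorname{depth}_{\mathfrak p}Y<\varphi(\mathfrak p)\}.$$

Since Spec R is noetherian, we may choose the factorization with Z(Y) minimal. Suppose Z(Y) is nonempty. Let $\mathfrak q$ be the generic point of one of its components, and write $Z(Y)=V(\mathfrak q)\cup Z_1$ with $Z_1$ closed and $\mathfrak q\notin Z_1$.

Write $\mathbf R\Gamma$ for local cohomology at $\mathfrak qR_{\mathfrak q}$. It is given by tensoring with the extended Čech complex, so it acts on $D(\Lambda_{\mathfrak q})$. Put

$$W=\tau^{<\varphi(\mathfrak q)}\mathbf R\Gamma(Y_{\mathfrak q}).$$

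Every $\mathfrak p\subsetneq\mathfrak q$ lies outside Z(Y), so (A1) gives $\operatorname{depth}_{\mathfrak p}Y+\delta(\mathfrak p,\mathfrak q)\ge\varphi(\mathfrak q)$. By Lemma 2.1(2), W is bounded with cohomology of finite length.

Consider the complexes isomorphic to $T_{\mathfrak q}$ for some $T\in D^b(\operatorname{mod}\Lambda)$ supported in $V(\mathfrak q)$. By (3.1), they form a triangulated subcategory of $D(\Lambda_{\mathfrak q})$. It contains every $\Lambda_{\mathfrak q}$-module of finite length: take for T the Λ-span of a finite generating set. Hence $W\cong T_{\mathfrak q}$ for such a T. By (3.1) there is g: T → Y whose localization is a unit multiple of the natural map $W\to Y_{\mathfrak q}$.

Each element of $\mathfrak q$ acts nilpotently on W. So W has no nonzero map to a complex on which such an element acts invertibly. The Čech complex therefore gives the first equality in

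$$\operatorname{Hom}(W,N_{\mathfrak q})=\operatorname{Hom}(W,\mathbf R\Gamma N_{\mathfrak q})=0 .$$

The second holds because W has cohomology in degrees $<\varphi(\mathfrak q)$, while $\mathbf R\Gamma N_{\mathfrak q}$ has cohomology in degrees $\ge\varphi(\mathfrak q)$. By (3.1), after multiplying g by an element outside $\mathfrak q$, we have hg = 0. Thus f factors through $Y'=\operatorname{cone}(g)$.

Outside $V(\mathfrak q)$, the complexes Y and Y′ have isomorphic localizations. At $\mathfrak q$ we have

$$\mathbf R\Gamma(Y'_{\mathfrak q})\cong\tau^{\ge\varphi(\mathfrak q)}\mathbf R\Gamma(Y_{\mathfrak q}),$$

so $\operatorname{depth}_{\mathfrak q}Y'\ge\varphi(\mathfrak q)$. By Lemma 2.1(3) and (A2), there is $s\notin\mathfrak q$ such that

$$\operatorname{depth}_{\mathfrak r}Y'\ge\varphi(\mathfrak q)+\operatorname{depth}_{\mathfrak r}(R/\mathfrak q)\ge\varphi(\mathfrak r)\qquad(\mathfrak r\supseteq\mathfrak q,\ s\notin\mathfrak r).$$

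Hence $Z(Y')\subseteq Z_1\cup V(\mathfrak q+sR)\subsetneq Z(Y)$. This contradicts minimality and proves Step 1.

**Step 2: h: Y → N factors through a finite Λ-module in $\mathcal C_\varphi$.**

We may assume Y ≠ 0. Let $H^j(Y)$ be the lowest nonzero cohomology module, and let $\mathfrak p$ be minimal in its support. Then $j=\operatorname{depth}_{\mathfrak p}Y\ge\varphi(\mathfrak p)\ge0$. So Y has no cohomology in negative degrees.

Represent Y by a bounded above complex F of finite projective Λ-modules, and put $M=\operatorname{coker}(F^{-1}\to F^0)$. Brutal truncation gives a triangle

$$F^{\ge1}\longrightarrow Y\longrightarrow M\longrightarrow F^{\ge1}[1].$$

Here $F^{\ge1}$ is a bounded complex of projectives in positive degrees. Since $\Lambda\in\mathcal C_\varphi$, it has depth at least $\varphi(\mathfrak p)+1$ at each $\mathfrak p$. The depth lemma gives $M\in\mathcal C_\varphi$. Since N is a module, $\operatorname{Hom}_{D(\Lambda)}(F^{\ge1},N)=0$. Therefore h factors through M. ∎

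**Proof of Theorem A.** The implication (c)⇒(a) is Theorem 3.1 with Λ = R.

(a)⇒(b). Fix $\mathfrak p$, put $j=\varphi(\mathfrak p)$, and let N be the j-th syzygy of $\kappa(\mathfrak p)$ over $R_{\mathfrak p}$. Since $j\le\operatorname{depth}R_{\mathfrak p}$, the depth lemma gives $\operatorname{depth}_{\mathfrak p}N=j$. For $\mathfrak q\subsetneq\mathfrak p$, the module $N_{\mathfrak q}$ is free. For $\mathfrak q\not\subseteq\mathfrak p$, an element of $\mathfrak q$ acts invertibly on N, so $\operatorname{depth}_{\mathfrak q}N=\infty$.

Thus $N\in\mathcal C_\varphi$, and $N=\varinjlim M_\lambda$ with finite $M_\lambda\in\mathcal C_\varphi$. Local cohomology commutes with direct limits, so some $M_\lambda$ has depth exactly j at $\mathfrak p$.

(b)⇒(c). Given $\mathfrak p$, choose M as in (b). Since $\varphi(\mathfrak q)\le\operatorname{depth}_{\mathfrak q}M$ for all $\mathfrak q$, parts (1) and (3) of Lemma 2.1 give (A1) and (A2). ∎

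**Proof of Corollary B.** Lemma 2.1 with X = R shows that $\mathfrak p\mapsto\operatorname{depth}R_{\mathfrak p}$ satisfies (A1) and (A2). So does the zero function. Both conditions are preserved by subtracting a constant and by taking the maximum of two functions. Hence $\varphi_n$ is admissible, and Theorem A applies.

If R is CM, then $\varphi_0=\operatorname{ht}$, and the finite modules in $\mathcal C_{\operatorname{ht}}$ are the MCM modules. By (F1), $N\in\mathcal C_{\operatorname{ht}}$ if and only if $\operatorname{Ext}^i_R(R/\mathfrak p,N)=0$ for all $\mathfrak p$ and all $i<\operatorname{ht}\mathfrak p$. So the class is closed under products, and Lemma 2.2 gives the preenvelopes. ∎

## 4. Proof of Theorem C

In this section $(R,\mathfrak m)$ is local of dimension d, and $\mathcal W$ is the class of weak balanced big CM modules. Its finite members are the MCM modules.

**Lemma 4.1.** *We have $\mathcal W=\mathcal C_c$, and this class is closed under products.*

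*Proof.* A sequence $x_1,\dots,x_d$ is weakly N-regular if and only if $H^i(x_1,\dots,x_j;N)=0$ for all $i<j\le d$. This condition is preserved by products. By (F1), it says that $\operatorname{depth}_{\mathfrak p}N\ge j$ whenever $\mathfrak p\supseteq(x_1,\dots,x_j)$.

It remains to see that $c(\mathfrak p)$ is the largest length of a partial system of parameters in $\mathfrak p$. Any such length j is at most $c(\mathfrak p)$. If $j<c(\mathfrak p)$, then no prime of dimension d−j over $(x_1,\dots,x_j)$ contains $\mathfrak p$. Prime avoidance then extends the partial system inside $\mathfrak p$. ∎

Apply (F1) to the kernel and cokernel of a near-isomorphism L → L′. We obtain

$$\operatorname{Hom}_R(L',N)\xrightarrow{\ \cong\ }\operatorname{Hom}_R(L,N)\qquad\text{for all }N\in\mathcal C_{c_2}.\tag{4.1}$$

Let S be an $S_2$-model. By (4.1), every $N\in\mathcal C_{c_2}$ is an S-module via $N\cong\operatorname{Hom}_R(S,N)$. Moreover, every R-linear map g from an S-module to such an N is S-linear, because $s\mapsto g(sx)$ and $s\mapsto sg(x)$ agree at 1. It also follows that S is unique up to unique isomorphism.

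**Proof of Theorem C(1).** Let S be a CM model. A system of parameters of R is S-regular and lies in every maximal ideal of S, and dim S ≤ d. So S is a CM ring whose maximal ideals all have height d. In particular, MCM S-modules are MCM over R.

Let $N\in\mathcal W$, viewed as an S-module. A prime P of S over $\mathfrak p$ contains a weak N-regular sequence of length $c(\mathfrak p)\ge\operatorname{ht}\mathfrak p\ge\operatorname{ht}P$. Thus $\operatorname{depth}_PN\ge\operatorname{ht}P$. Now apply Corollary B to S. ∎

For part (2) we use preenvelopes, as Holm and Jørgensen did for Gorenstein flat modules [HJ]. Let M be MCM and e ∈ M. Call the pair (M,e) *universal* if, for every $N\in\mathcal W$ and u ∈ N, some homomorphism M → N sends e to u. By Lemmas 2.2 and 4.1, with X = R, property (H) implies that a universal pair exists.

**Lemma 4.2.** *Let (M,e) be universal. Define $S=S(M,e)\subseteq M$ by letting S/Re be the largest submodule of M/Re of dimension at most d−2. Then S is an $S_2$-model with unit e.*

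*Proof.* If $c(\mathfrak p)=0$, then $\mathfrak p$ is a minimal prime and $R_{\mathfrak p}\in\mathcal W$. Some map $M\to R_{\mathfrak p}$ sends e to 1, so $\operatorname{Ann}(e)_{\mathfrak p}=0$. Therefore $R\to S$, $1\mapsto e$, is a near-isomorphism.

By construction, all associated primes of M/S have c ≤ 1. So $\operatorname{depth}_{\mathfrak p}(M/S)\ge1$ when $c(\mathfrak p)\ge2$, and the depth lemma gives $S\in\mathcal C_{c_2}$.

By (4.1), evaluation at e is an isomorphism $\operatorname{End}_R(S)\to S$. This makes S an R-algebra with unit e. Left and right multiplication by a given element agree at e, so they are equal. Thus S is commutative. ∎

**Lemma 4.3.** *Suppose R is complete, contains ℚ, and has a universal pair. Then its $S_2$-model S is an $S_3$-model.*

*Proof.* Choose a universal pair (M,e) for which M has the least possible number of generators. Identify S with S(M,e).

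*Every $f\in\operatorname{End}_R(M)$ with f(e) = e is invertible.* The commutative finite R-algebra R[f] is a product of local rings. It acts on Re ≠ 0 through a homomorphism χ to the local ring R/Ann(e), and χ(f) = 1. Let ε be the primitive idempotent with χ(ε) = 1. Then (εM,e) is universal, so ε = 1 by minimality. Thus R[f] is local, and $f\in1+\ker\chi$ is a unit.

*We have $\operatorname{Ext}^1_R(M,N)=0$ for all $N\in\mathcal W$.* This is Wakamatsu's argument. Given an exact sequence 0 → N → N′ → M → 0, we have $N'\in\mathcal W$. So some map M → N′ sends e to a lift of e. The composite M → N′ → M fixes e and is therefore invertible. Hence the sequence splits.

Put $E=\operatorname{End}_R(M)=\operatorname{End}_S(M)$. Since $\operatorname{Ext}^1_R(M,M)=0$, a free resolution of M gives an exact sequence

$$0\to E\to M^{b_0}\to M^{b_1}\to M^{b_2}.$$

By the depth lemma, $E\in\mathcal C_{c_3}$. It now suffices to show that S is a direct summand of E.

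Choose an exact sequence of S-modules $0\to K\to S^n\to M\to0$, and let $c(\mathfrak p)\le1$. Then $K_{\mathfrak p}\in\mathcal W$. Indeed, its depth at $\mathfrak q\not\subseteq\mathfrak p$ is infinite. At $\mathfrak q\subseteq\mathfrak p$ we have $c(\mathfrak q)\le1$, and the required bound follows from $K\subseteq S^n$. Thus

$$\operatorname{Ext}^1_R(M,K)_{\mathfrak p}=\operatorname{Ext}^1_R(M,K_{\mathfrak p})=0,$$

and the sequence splits at $\mathfrak p$. Since $R_{\mathfrak p}\to S_{\mathfrak p}$ is surjective, $M_{\mathfrak p}$ is free over $S_{\mathfrak p}$.

Consequently the natural map $\operatorname{Hom}_S(M,S)\otimes_SM\to E$ is a near-isomorphism. By (4.1), the evaluation map to S extends to an S-linear map $\operatorname{tr}:E\to S$. At primes with c ≤ 1 it is the usual trace.

Let $\rho=\operatorname{tr}(\operatorname{id}_M)$. Every $\mathfrak p\in\operatorname{Ass}_RS$ has $c(\mathfrak p)=0$, and ρ localizes there to the rank of $M_{\mathfrak p}$ over $S_{\mathfrak p}$. This rank lies between 1 and n, because $S\subseteq M$. Hence $\prod_{j=1}^n(\rho-j)=0$ in S. As n! is invertible, ρ is a unit. So $\rho^{-1}\operatorname{tr}$ splits the map $S\to E$, $s\mapsto s\cdot\operatorname{id}_M$. ∎

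**Proof of Theorem C(2).** Assume (H), choose a universal pair (M,e), and put S = S(M,e). Lemma 4.2 gives the first assertion.

Now assume ℚ ⊆ R. Every weak balanced big CM $\widehat R$-module is weak balanced big CM over R. So $(\widehat M,e)$ is universal over $\widehat R$.

We claim that $\widehat S=S(\widehat M,e)$. Certainly $\dim(\widehat S/\widehat Re)\le d-2$. Let P be an associated prime of $\widehat M/\widehat S$. By (F2), it lies over some $\mathfrak p\in\operatorname{Ass}(M/S)$, and $\operatorname{depth}(\widehat R_P/\mathfrak p\widehat R_P)=0$. We have $M_{\mathfrak p}\ne0$ and $\operatorname{ht}\mathfrak p\le c(\mathfrak p)\le1$. So Lemma 2.1(1) gives

$$d=\operatorname{depth}_{\mathfrak m}M\le\operatorname{depth}_{\mathfrak p}M+\delta(\mathfrak p,\mathfrak m)\le1+\dim\widehat R/P.$$

Thus $\widehat M/\widehat S$ has no nonzero submodule of dimension at most d−2, which proves the claim.

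By Lemma 4.3, $\widehat S$ is an $S_3$-model of $\widehat R$. Given $\mathfrak p\in\operatorname{Spec}R$, choose P minimal over $\mathfrak p\widehat R$ with $\dim\widehat R/P=\dim R/\mathfrak p$. Then (F2) gives $\operatorname{depth}_{\mathfrak p}S=\operatorname{depth}_P\widehat S\ge c_3(\mathfrak p)$.

The final statement of Theorem C follows because $c_r=c$ when d ≤ r. ∎

**Example 4.4.** Let L be an ample line bundle on a complex abelian variety V of dimension g ≥ 2. Let R be the local ring at the vertex of $\bigoplus_{n\ge0}H^0(V,L^n)$. It is an excellent normal domain of dimension g+1, and $H^2_{\mathfrak m}(R)\supseteq H^1(V,\mathcal O_V)\ne0$. By Theorem C(2), property (H) fails.

Nevertheless R has small CM modules. For nontrivial $P\in\operatorname{Pic}^0(V)$ we have $H^i(V,P\otimes L^n)=0$ for all n and 0 < i < g. So $\bigoplus_nH^0(V,P\otimes L^n)$ localizes to a nonzero MCM module.

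Let M be such a module, and let $N\in\mathcal W$ witness the failure of (H). Then N ⊕ M is balanced big CM, and by (F3) it is not a direct limit of small CM modules.

## 5. Proof of Theorem D

Let G = ⟨σ⟩ be cyclic of order p, and put t = σ−1. Then $kG=k[t]/(t^p)$, and $t^{p-1}$ is the norm element.

Every kG-module N is a direct sum of cyclic modules. Each nonfree cyclic summand contributes one dimension to the Tate cohomology group

$$\widehat H^0(G,N)=N^G/t^{p-1}N,$$

and free summands contribute nothing. So N is free if and only if this group vanishes. Free kG-modules are injective. The tensor product over k of a free kG-module with any kG-module is free.

**Lemma 5.1.**

1. *Let R be a k-algebra and N an RG-module that is free over kG. Then $\operatorname{depth}_{\mathfrak p}N=\operatorname{depth}_{\mathfrak p}N^G$ for all $\mathfrak p$.*
2. *Let π: U′ → U be a G-torsor of k-schemes, and let $\mathcal F$ be quasi-coherent on U with $H^1(U,\mathcal F)=0$. Then $H^0(U',\pi^*\mathcal F)$ is a free kG-module with invariants $H^0(U,\mathcal F)$.*

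*Proof.* (1) All p quotients of the filtration $t^jN$ are isomorphic to $N^G$ as R-modules. So the local cohomology of N and of $N/N^G$ vanishes below degree $\operatorname{depth}_{\mathfrak p}N^G$. If that degree is finite, the local cohomology of $N^G$ in that degree injects into that of N.

(2) Put $\mathcal E=\pi_*\pi^*\mathcal F$. Étale locally it is $\mathcal F\otimes_kkG$. Hence $\mathcal E^G=t^{p-1}\mathcal E=\mathcal F$, and $t^{p-1-j}$ induces an isomorphism $t^j\mathcal E/t^{j+1}\mathcal E\cong\mathcal F$. It follows that $H^1(U,t\mathcal E)=0$. So $t^{p-1}$ maps $H^0(U,\mathcal E)$ onto $H^0(U,\mathcal F)=H^0(U,\mathcal E)^G$. ∎

### The ring

By the Godeaux–Serre construction [S, Proposition 15], there is a smooth projective complete intersection V′ of dimension d−1 over k on which G acts freely. It is connected, and $H^i(V',\mathcal O)=0$ for 0 < i < d−1. Let π: V′ → V = V′/G be the quotient.

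By Serre vanishing and duality, a sufficiently high power L of an ample line bundle on V satisfies

$$H^1(V,L^n)=0\quad(n>0),\qquad H^i(V',\pi^*L^n)=0\quad(n\in\mathbb Z,\ 0<i<d-1).$$

Let $(R,\mathfrak m)$ and $(B,\mathfrak n)$ be the local rings at the vertices of the section rings of (V,L) and $(V',\pi^*L)$. Both are normal domains of dimension d with residue field k. The ring B is finite over $R=B^G$, and it is CM by the second vanishing.

Away from the vertices, the two cones are the $\mathbb G_m$-bundles associated with L and $\pi^*L$. So R has an isolated singularity, and the map of punctured spectra π: U′ → U is a G-torsor.

By Lemma 5.1(2), $H^0(V',\pi^*L^n)$ is free over kG for n > 0. Vanishing of $\widehat H^0$ is preserved by localization. Therefore

$$B=k\oplus\mathfrak n,\qquad\text{with }\mathfrak n\text{ free over }kG.\tag{5.1}$$

Normality gives depth R ≥ 2. If depth R ≥ 3, then $H^1(U,\mathcal O_U)=0$, and Lemma 5.1(2) makes $B=H^0(U',\mathcal O)$ free over kG. This contradicts (5.1). Thus depth R = 2.

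### Verification of (H)

Let $N\in\mathcal W$, and let f: X → N be a map from a finite R-module. By (F3), it suffices to factor f through an MCM module.

Let Λ = B∗G be the skew group ring. It is a module-finite R-algebra and is MCM over R.

**Step 1: pass to Λ.** Since $\operatorname{depth}_{\mathfrak m}N\ge3$, we have $H^0(U,\widetilde N)=N$ and $H^1(U,\widetilde N)=0$. By Lemma 5.1, the Λ-module

$$N'=H^0(U',\pi^*\widetilde N)$$

is free over kG, has invariants N, and lies in $\mathcal W=\mathcal C_c$.

The map f extends to a Λ-linear map $B\otimes_RX\to N'$. The function c = ht is admissible because R is an excellent local domain. By Theorem 3.1, this map factors as

$$B\otimes_RX\longrightarrow Y\longrightarrow N',$$

where Y is a finite Λ-module that is MCM over R.

**Step 2: make Y free over kG.** The finite R-module $\widehat H^0(G,Y)$ is killed by the ideal $t^{p-1}B$ of R, because $(t^{p-1}b)y=t^{p-1}(by)$ for $y\in Y^G$. This ideal is the unit ideal on U, since U′ → U is a torsor. Hence $\widehat H^0(G,Y)$ is finite-dimensional over k. So, as a kG-module,

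$$Y=W\oplus F,\qquad \dim_kW<\infty,\quad F\text{ free}.$$

Embed W in a finite free kG-module I. Give $B\otimes_kW$ and $B\otimes_kI$ the diagonal G-action. Let Y′ be the pushout of the Λ-linear maps $B\otimes_kW\to Y$ and $B\otimes_kW\hookrightarrow B\otimes_kI$. There are exact sequences

$$0\to Y\to Y'\to B\otimes_k(I/W)\to0,$$

$$0\to B\otimes_kW\to Y\oplus(B\otimes_kI)\to Y'\to0.$$

The first shows that Y′ is MCM over R.

By (5.1), the inclusion $W\to B\otimes_kW$ is an isomorphism on Tate cohomology in all degrees. So is W → Y, and therefore so is $B\otimes_kW\to Y$. Since $B\otimes_kI$ is free over kG, the second sequence shows that Y′ has no Tate cohomology. Thus Y′ is free over kG.

As N′ is an injective kG-module, the map W → N′ extends to I. The resulting Λ-linear map $B\otimes_kI\to N'$ agrees with Y → N′ on $B\otimes_kW$. Hence Y → N′ extends to Y′.

**Step 3: take invariants.** We obtain a factorization of f as

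$$X\longrightarrow (Y')^G\longrightarrow (N')^G=N.$$

By Lemma 5.1(1), the finite module $(Y')^G$ is MCM. This proves (H), and with it Theorem D. ∎
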